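\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\N{\mathbb N}
\newcommand\e{\epsilon}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\ord{\operatorname{ord}}
\newcommand\rank{\operatorname{rank}}
\newcommand\supp{\operatorname{supp}}
\newcommand\arcsinh{\operatorname{arcsinh}}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cW{\mathcal W}
\newcommand\bk{\mathbf k}
\newcommand\bw{\mathbf w}
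\newcommand\bK{\mathbf K}
\newcommand\bP{\mathbf P}

\numberwithin{equation}{section}

\begin{document}

\title[On unitary duals and $K$-theory]
{On unitary duals and $K$-theory of $p$-adic general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, for every $n$, the rational $K$-theory of the full $C^*$-algebra of $\GL(n)$ over a $p$-adic field. For each Bernstein component it is the homology of an explicit finite complex, built from the Speh representations and the ends of their complementary series.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a $p$-adic field. R. Plymen computed the $K$-theory of the reduced $C^*$-algebra of $\GL(n,F)$ in \cite{Pl}, and the Baum--Connes conjecture for this group was proved in \cite{BHP}. For other reductive groups see \cite{La}, \cite{So} and \cite{CC}. The full $C^*$-algebra, whose spectrum is the whole unitary dual, has the same $K$-theory if $n\leq2$ (\cite{JV}). For $n\geq3$ this is false, because $\SL(n,F)$ has property (T), and the Baum--Connes conjecture does not predict the answer. The closest computation in higher rank known to us is that of F. Pierrot for $\SL(3,\C)$ (\cite{Pi}).

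In this paper we solve the problem for $\GL(n,F)$ and all $n$, up to torsion. The unitary dual and its topology have been known since the work of M. Tadi\'c (\cite{T1}, \cite{T2}). For $K$-theory one must also know how the representation spaces are glued at the points where several complementary series end simultaneously. We determine this gluing, and find that it contributes a function of dilogarithmic type.

To state the result, let $B$ be the set of pairs $b=(d,m)$ of positive integers, and put $|b|=dm$. Take variables $x_b,\eta_b$ $(b\in B)$, put $x_{0,m}=x_{d,0}=1$, and denote
$$
a'_b=x_{d+1,m}\,x_{d-1,m},\qquad a''_b=x_{d,m+1}\,x_{d,m-1}.
$$
Define
\begin{gather*}
\Psi(y)=\int_0^y 2\arcsinh\left(\tfrac t2\right)\frac{dt}t
=\sum_{k\geq0}\binom{2k}k\frac{(-1)^k\,y^{2k+1}}{16^k(2k+1)^2},
\\
W=\sum_{b\in B}\Big(\Psi(\eta_ba'_b)+\Psi(\eta_ba''_b)-\Psi(\eta_bx_b^2)\Big).
\end{gather*}
Let
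$$
\cK=\Q[x_b,v_b;\,b\in B]\otimes\Lambda(dx_b,y_b;\,b\in B),
$$
with the $\Z/2$-grading given by the exterior degree. We give $x_b,dx_b$ the weight $|b|$, and $v_b,y_b$ the weight $2|b|$. The part $\cK_n$ of weight $n$ is finite dimensional. Let $\eta_b$ act on $\cK$ as $\partial/\partial v_b$, and $d\eta_b$ as $\partial/\partial y_b$. Then
$$
dW=\sum_b\frac{\partial W}{\partial x_b}\,dx_b+\sum_b\frac{\partial W}{\partial\eta_b}\,d\eta_b
$$
is an odd operator on $\cK_n$ with square zero.

Denote by $A_n$ the corner of the full $C^*$-algebra $C^*(\GL(n,F))$ defined by an Iwahori subgroup. It is Morita equivalent to the Iwahori component of $C^*(\GL(n,F))$.

\begin{theorem}\label{main}
For every $n$ the groups $K_0(A_n)$ and $K_1(A_n)$ are finitely generated, and
$$
\rank K_i(A_n)=\dim H_i(\cK_n,dW),\qquad i\in\Z/2.
$$
\end{theorem}

The theory of types reduces all other components, and the inner forms, to this case.

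\begin{corollary}\label{all}
Let $G$ be an inner form of $\GL(n,F)$. For a Bernstein component $\mathfrak s$ of $G$, let $n_1,\dots,n_k$ be the multiplicities of the distinct inertial classes in its cuspidal support. Then
$$
K_*(C^*(G))\otimes\Q\cong\bigoplus_{\mathfrak s}H_*(\cK_{n_1},dW)\otimes\dots\otimes H_*(\cK_{n_k},dW).
$$
\end{corollary}

In Theorem \ref{pgl} we also get the ranks for the Iwahori component of $\PGL(n,F)$, which has property (T) for $n\geq3$. We do not determine the torsion subgroups.

The linear term of $\Psi$ gives the relations $x_b^2=a'_b+a''_b$, known as the $Q$-system. They record the composition series at the ends of complementary series. The higher terms come from the intertwining operators. We show that when two copies of one complementary series approach the same end, the operator which exchanges them is asymptotic to the exterior algebra of a change of basis in a quotient of the Hardy space. This describes $A_n$ near the representations of Arthur type. Cutting the complementary series then expresses the $K$-homology of $A_n$ as a bar construction, whose differential we compute.

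Several ideas come from other subjects. The proof of Lemma \ref{simple} follows an argument used for $T$-systems in \cite{KKOP}. The passage from configurations to bar constructions goes back to G. Segal (\cite{Se}). Lemmas \ref{tangent} and \ref{legendre} are in the spirit of the nonlinear pullbacks of Th. Voronov (\cite{Vo}), and Lemma \ref{moser} uses the homotopy method of J. Moser.

In section \ref{sec:not} we fix notation and recall the known facts that we use. Section \ref{sec:ends} studies the intertwining operators at the ends of complementary series, and section \ref{sec:fock} constructs a model for them. Section \ref{sec:near} compares $A_n$ with this model. The bar construction is in section \ref{sec:bar}, and the proofs of Theorem \ref{main} and Corollary \ref{all} are completed in section \ref{sec:diff}. The last section contains the case of $\PGL(n,F)$ and some examples.

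\section{Notation}\label{sec:not}

\subsection{Representations}
Let $q$ be the cardinality of the residue field, and $L=\log q$. All representations of $\GL(r,F)$ will be smooth, of finite length and generated by their Iwahori-fixed vectors. We identify them with finite dimensional modules of the Iwahori--Hecke algebra, and call $r$ the weight. Put $A_0=\C$, and
$$
\pi(w)=|\det|^w\pi,\qquad w\in\C/\tfrac{2\pi i}L\Z .
$$
Evaluation at double coset representatives realises the normalised induced representation $\pi\times\pi'$ on a sum of copies of $\pi\otimes\pi'$. Thus unitary induction is given by a $*$-homomorphism from $A_{r+r'}$ to a matrix algebra over $A_r\otimes A_{r'}$. It is associative, and it applies to continuous families.

\subsection{Speh representations}
For $b=(d,m)$ let $u_b$ be the Langlands quotient of $\mathrm{St}_d(\frac{m-1}2)\times\dots\times\mathrm{St}_d(-\frac{m-1}2)$, and put
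$$
c_b(w)=u_b(w)\times u_b(-\bar w).
$$
Let $\N[B]$ be the free commutative monoid on $B$. For $\bk\in\N[B]$ we denote by $u_\bk$ the corresponding product of the $u_b$, and by $x^\bk$ the corresponding monomial. Define $b',b''\in\N[B]$ by $x^{b'}=a'_b$ and $x^{b''}=a''_b$.

The representations $u_b(i\theta)$, $\theta\in\R$, will be called \emph{Speh letters}. The representations $c_b(w)$, $0<\operatorname{Re}w<\frac12$, will be called \emph{complementary letters}. In both cases $b$ is the \emph{index} of the letter. Products of Speh letters are the representations of Arthur type. We need the following three results.

\begin{enumerate}
\item[(U1)] Each product of letters is irreducible and unitarizable. Each irreducible unitary representation is such a product, in a unique way up to the order. The representation $c_b(w)$ is not unitarizable for $\frac12<\operatorname{Re}w<1$ (\cite{T1}).
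\item[(U2)] $c_b(\frac12)$ has length two, with composition factors $u_{b'}$ and $u_{b''}$ (\cite{T2}; see also \cite{LM}).
\item[(U3)] $u_{(d,m)}(s)\times u_{(d',m')}$ is irreducible if $s\notin\frac{d+m+d'+m'}2+\Z$, and also if $|\operatorname{Re}s|\leq\frac{|d-d'|+|m-m'|}2$ (\cite{MW}, \cite[Theorem 7.1]{T3}).
\end{enumerate}
By (U3), in the strip $|\operatorname{Re}s|\leq1$ the product $u_b(s)\times u_c$ can reduce only if $b=c$ and $s=\pm1$.

\subsection{Intertwining operators}
Suppose that the composition factors of $\pi$ have a common cuspidal support, and the same for $\pi'$. Let $R_{\pi,\pi'}:\pi\times\pi'\to\pi'\times\pi$ be the standard intertwining operator, multiplied by $\prod L(1,\chi/\chi')/L(0,\chi/\chi')$, where $\chi$ and $\chi'$ run over the two supports. It is a rational function of the twists. The following properties are standard (see \cite{Wa}).
\begin{enumerate}
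\item[(R1)] $R_{\pi,\pi'}$ is natural in $\pi$ and $\pi'$, and so compatible with subquotients. For products it is the composition of the operators of the factors. In particular the braid relation holds.
\item[(R2)] $R_{\pi',\pi}R_{\pi,\pi'}=1$.
\item[(R3)] If $\pi,\pi'$ are unitary, the adjoint of $R_{\pi(w),\pi'(w')}$ is $R_{\pi'(-\bar w'),\pi(-\bar w)}$.
\end{enumerate}
Put $R_{bc}(w-w')=R_{u_b(w),u_c(w')}$. This operator is holomorphic and invertible outside $\frac12\Z$, and outside $\Z$ if $b=c$. It is unitary, hence regular, on the imaginary axis. The order of an operator will mean the least order of vanishing of its entries. Define integers $o(b,c)$, $e(b,c)$ and a parity $p(b)$ by
$$
o(b,c)=\ord_{s=1/2}R_{bc}(s),\qquad e(b,c)=\ord_{s=1}R_{bc}(s),\qquad R_{bb}(0)=(-1)^{p(b)}.
$$
By (R3), $o$ and $e$ are symmetric. Also $o(b,b)=0$. We extend $o$ and $p$ additively to $\N[B]$. Let
$$
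\varphi(s)=\frac{\sinh\frac L2(\frac12-s)}{\sinh\frac L2(\frac12+s)} .
$$
At a point of irreducibility the leading coefficient of $R_{bc}$ is invertible. Therefore $\varphi(s)^{-o(b,c)}R_{bc}(s)$ is holomorphic and invertible for $|\operatorname{Re}s|<1$. For letters $\ell_1,\ell_2$ with indices $b,c$ we put
\begin{equation}\label{Rcheck}
\check R_{\ell_1,\ell_2}=R_{\ell_1,\ell_2}\prod\varphi(w-w')^{-o(b,c)},
\end{equation}
where $u_b(w)$ and $u_c(w')$ run over the factors of $\ell_1$ and $\ell_2$. These operators are continuous in the letters, and unitary by (R1)--(R3).

\subsection{Exchange systems}\label{exch}
Let $X$ be a finite disjoint union of circles or annuli, and let $\Sym(X)$ be the free commutative topological monoid on $X$. If $X$ is connected, the number of points and the sum of their angles give a homotopy equivalence of monoids (\cite{Mo})
\begin{equation}\label{morton}
\Sym(X)\longrightarrow\{0\}\cup(\Z_{>0}\times S^1).
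\end{equation}
Suppose that a vector space $E(\ell)$ is given for $\ell\in X$, constant on components. For a word $\bw=\ell_1\cdots\ell_l$ let $E(\bw)$ be the product of the $E(\ell_i)$, with respect to one of the operations $\times$, $\otimes$, $\oplus$. An \emph{exchange system} is a continuous family of isomorphisms $E(\ell_1\ell_2)\to E(\ell_2\ell_1)$ which is involutive, satisfies the braid relation, and is the identity for $\ell_1=\ell_2$.

Such a system defines an action of the symmetric group in which the stabilisers of words act trivially. Hence it defines a vector bundle $E$ on $\Sym(X)$. Concatenation of words identifies $E(\gamma+\gamma')$ with the product of $E(\gamma)$ and $E(\gamma')$, associatively.

From now on $E(\bw)$ denotes the representation $\ell_1\times\dots\times\ell_l$. For complementary letters we use the exchange system $\check R$, and for Speh letters the system $(-1)^{p(b)p(c)}R_{bc}$.

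\section{Ends of complementary series}\label{sec:ends}

\subsection{Case of one complementary series}

\begin{lemma}\label{simple}
Write $R_{bb}(s)=(s-1)^{e(b,b)}R^+(s)$. Then $R^+(s)^{-1}$ has a simple pole at $s=1$.
\end{lemma}

\begin{proof}
Put
$$
\mathfrak d(\pi,\pi')=-\ord_{s=0}R_{\pi(s),\pi'}-\ord_{s=0}R_{\pi',\pi(s)}\geq0 .
$$
We have to show that $\mathfrak d(u_b(\frac12),u_b(-\frac12))=1$. If $\pi\times\pi'$ is irreducible, then $\mathfrak d(\pi,\pi')=0$. If $\pi$ is a subquotient of $\pi_1\times\pi_2$, then (R1) gives $\mathfrak d(\pi,\pi')\leq\mathfrak d(\pi_1,\pi')+\mathfrak d(\pi_2,\pi')$, and similarly in the second variable. For two characters of $F^\times$, $\mathfrak d$ is $1$ if their ratio is $|\ |^{\pm1}$, and $0$ otherwise.

Let $b=(d,m)$. Then $u_b(\frac12)$ is a subquotient of
$$
|\ |^{\frac{d+m-1}2}\times u_{(d-1,1)}(\tfrac{m-1}2)\times u_{(d,m-1)} .
$$
By (U3), each of the last two factors has an irreducible product with $u_b(-\frac12)$. The largest exponent in the support of $u_b(-\frac12)$ is $\frac{d+m-3}2$, and it occurs once. So $\mathfrak d\leq1$.

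The operator $R_{bb}(2\alpha)$ gives the invariant Hermitian form on $c_b(\alpha)$. If $\mathfrak d=0$, a multiple of this form stays definite beyond $\alpha=\frac12$, contrary to (U1).
\end{proof}

\subsection{Frames}\label{frames}
By the lemma, $c_b(\frac12-\e)$ has a basis, analytic in $\e$ near $0$, in which a multiple of the invariant form has the block matrix $\operatorname{diag}(\e,1)$. At $\e=0$ the first block spans the irreducible submodule. We call this basis the \emph{analytic frame}.

Dividing the first block of vectors by $\sqrt\e$ gives the \emph{unitary frame}. In it the off-diagonal blocks of the representation are $O(\sqrt\e)$, so the representation converges to $u_{b'}\oplus u_{b''}$. We continue the unitary frame continuously to the standard frame of $c_b(0)=u_b\times u_b$. After twisting, we get a continuous family of unitary representations on a fixed Hilbert space, for $0\leq\operatorname{Re}w\leq\frac12$. Its members with $\operatorname{Re}w\in\{0,\frac12\}$ will be called \emph{degenerate letters}.

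For $\e\leq\frac14$ we call $c_b(\e+i\theta)$ an \emph{inner} letter and $c_b(\frac12-\e+i\theta)$ an \emph{outer} letter. Here $\e$ is the \emph{depth} and $\theta$ the \emph{angle}. Speh letters have depth $0$. For a word $\bw$, let $\bw^0$ be the word obtained by making all the depths zero. Then $E(\bw^0)$ acts on the same space as $E(\bw)$. It is an orthogonal sum of representations of Arthur type, one for each choice of a label $b'$ or $b''$ at each outer letter.

The symbol $o(1)$ will denote a quantity which tends to zero with the depths, uniformly in the angles.

\subsection{Case of two complementary series}
Let $\ell_1,\ell_2$ be letters with indices $b,c$, small depths $\e_1,\e_2$ and angles $\theta_1,\theta_2$. Put
$$
\theta=\theta_1-\theta_2,\qquad D=\e_1+\e_2+i\theta,\qquad
\beta=-\frac{\sinh\frac L2\bar D}{\sinh\frac L2D}.
$$
Thus $\beta\sim-\bar D/D$ for $D\to0$, and $\beta\to1$ if the depths tend to $0$ while $\theta$ stays away from $0$.

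Let $\rho(\ell_1,\ell_2)$ be the scalar factor in \eqref{Rcheck} evaluated at depth zero, multiplied by $\beta^{e(b,c)}$ if both letters are outer. The singularities at $\theta=0$ are removable, because $\varphi(s+\frac12)\varphi(s-\frac12)=-\sinh\frac L2(1-s)/\sinh\frac L2(1+s)$. We have $|\rho|=1$ and $\rho(\ell_1,\ell_2)\rho(\ell_2,\ell_1)=1$.

Let $R^0:E((\ell_1\ell_2)^0)\to E((\ell_2\ell_1)^0)$ be the direct sum of the operators $R$ of the summands. Below, labels stay attached to the letters, and not to the positions in the word.

\begin{proposition}\label{corner}
\begin{enumerate}
\item We have $\rho^{-1}\check R=R^0+o(1)$, unless both letters are outer and $b=c$. In that case the formula still holds for $\theta$ bounded away from $0$.
\item One can rename $b',b''$ as $b^0,b^1$, in a suitable order, so that for $I=0,1$ and all $c$
\begin{equation}\label{orders}
o(b^I,c)=e(b,c)+I\delta_{bc},\qquad p(b^I)\equiv e(b,b)+I\pmod2.
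\end{equation}
\item Let both letters be outer, $b=c$ and $D\to0$. Up to terms which tend to zero, the blocks of $\rho^{-1}\check R$ are the following. Those which preserve the labels $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$ are the blocks of $R^0$ multiplied respectively by
$$
1,\qquad\frac{\e_1-\e_2+i\theta}D,\qquad\frac{\e_2-\e_1+i\theta}D,\qquad\beta .
$$
The two blocks between the labels $(1,0)$ and $(0,1)$ are $(-1)^{e(b,b)}\,2\sqrt{\e_1\e_2}/D$ times the identity. The remaining blocks are zero.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat the regular cases first, and then the singular one.

\subsubsection{Regular cases}
Arguments of $R_{bc}$ with real part close to $\pm1$ occur only when both letters are outer, and then they are $1-\bar D$ and $-1+D$. For $b\neq c$ these two factors contribute $\beta^{e(b,c)}$ times an analytic operator. So in all the cases of (1), $\rho^{-1}\check R$ is analytic up to depth zero in the analytic frames.

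If $\ell_i$ is outer and $\e_i=0$, this operator preserves the submodule in $\ell_i$, by (R1). Hence a block which goes from the submodule to the quotient is divisible by $\e_i$. In the unitary frames, every block which changes the label of $\ell_i$ therefore has a factor $\sqrt{\e_i}$. The blocks which preserve the labels are the same in both frames, and at depth zero they are the blocks of $R^0$, again by (R1). This proves (1).

Let $b\ne c$. The operator $R$ for the pair $u_b(s+\frac12)\times u_b(s-\frac12)$, $u_c$ is $(s-\frac12)^{e(b,c)}$ times an operator which is invertible at $s=\frac12$. The same then holds for both subquotients. This gives $o(b',c)=o(b'',c)=e(b,c)$.

\subsubsection{Shape of the limit in the singular case}
Assume the hypotheses of (3), and put $e=e(b,b)$. Now $\check R=R$ and $\rho=\beta^e$. By Lemma \ref{simple}, in the analytic frames
$$
\beta^{-e}R=M(\e_1,\e_2,\theta)/D
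$$
with $M$ analytic at the origin. In the unitary frames $\beta^{-e}R$ is unitary. After a twist we may take $\theta_2=0$, and then each of its limit points commutes with the representation $(u_{b'}\oplus u_{b''})\times(u_{b'}\oplus u_{b''})$. By (U1), the only blocks which need not tend to zero are those which preserve the labels, and the two which interchange different labels.

For a label-preserving block, boundedness shows that the block of $M$ vanishes at the origin. Take limits along rays and use Schur's lemma. We see that the block of $\beta^{-e}R$ is asymptotically $l/D$ times the block of $R^0$, where $l$ is a scalar linear form in $\e_1,\e_2,\theta$. By the divisibility noted above, an interchanging block is asymptotically $C\sqrt{\e_1\e_2}/D$, with a constant operator $C$.

\subsubsection{Computation of the limit}
Let the labels be $\bk_1,\bk_2\in\{b',b''\}$. At $\e_1=0$, the label-preserving block of $R$ is a block of $R_{u_{\bk_1}(i\theta_1),\ell_2}$. The arguments of the factors of this operator are $\frac12-\bar D$ and $-\frac12+D$. So it is $\beta^{o(\bk_1,b)}$ times an analytic operator, whose diagonal blocks at $\e_2=0$ are those of $R^0$. The same applies with the letters interchanged. Hence
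$$
l/D=(-\bar D/D)^{o(\bk_1,b)-e}\ \text{ if }\e_1=0,\qquad
l/D=(-\bar D/D)^{o(\bk_2,b)-e}\ \text{ if }\e_2=0 .
$$
These two conditions determine $l$. Since $l$ is linear, both exponents belong to $\{0,1\}$.

If $o(b',b)=o(b'',b)$, then $|l/D|=1$ for all labels. This is impossible, because for $\ell_1=\ell_2$ the operator $R$ is the identity, which interchanges the labels. So we can choose $b^0,b^1$ with $o(b^I,b)=e+I$, and the four linear forms are as stated.

Finally, take $\ell_1=\ell_2$, so that $\beta=-1$ and $R=1$. The interchanging blocks give $C=2(-1)^e$. The block $(I,I)$ gives $(-1)^{e+I+p(b^I)}=1$.
\end{proof}

We put $a_b^I=x^{b^I}$, so that $\{a_b^0,a_b^1\}=\{a'_b,a''_b\}$.

\section{A model for the intertwining operators}\label{sec:fock}

We now fix $n$, and use only letters of weight at most $n$. Let $\delta>0$ be small. Denote by $\cM$ the free commutative monoid on the complementary letters, and by $\cL$ the submonoid generated by the letters of depth at most $\delta$. The latter letters form annuli indexed by a finite set $J$. Its elements are $j=(b,-)$ for the inner letters and $j=(b,+)$ for the outer ones. To a letter we attach the number
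$$
z=q^{-\e+i\theta}.
$$

\subsection{Quotients of the Hardy space}\label{hardy}
Let $z_1,\dots,z_l$ be attached to a word in the outer letters of index $b$, and let $\gamma\in\cL$ be the class of this word. Put
$$
B_i(z)=\frac{|z_i|}{z_i}\,\frac{z_i-z}{1-\bar z_iz},\qquad
k_i(z)=\frac{\sqrt{1-|z_i|^2}}{1-\bar z_iz},\qquad B_\gamma=\prod_iB_i .
$$
Let $V(\gamma)=H^2/B_\gamma H^2$, where $H^2$ is the Hardy space of the disc. It has the orthonormal basis $B_1\cdots B_{i-1}k_i$ of Takenaka and Malmquist (see \cite{Ni}). Multiplication by $z$ induces a contraction $g$ of $V(\gamma)$, which is triangular in this basis with diagonal entries $z_i$. Since $|z_i|\to1$, its other entries are $o(1)$.

Exchanging two letters replaces the basis $(k_1,B_1k_2)$ by $(B_2k_1,k_2)$. The reproducing property of the $k_i$ gives the transition matrix $U$:
$$
U_{11}=\overline{B_2(z_1)},\qquad U_{22}=B_1(z_2),\qquad
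U_{21}=\frac{\sqrt{(1-|z_1|^2)(1-|z_2|^2)}}{1-\bar z_1z_2},\qquad U_{12}=q^{-i\theta}U_{21}.
$$
Thus $U=1+o(1)$ for $\theta$ bounded away from $0$. For $D\to0$, up to terms which tend to zero,
\begin{equation}\label{U}
U=\frac1D\begin{pmatrix}\e_1-\e_2+i\theta&2\sqrt{\e_1\e_2}\\2\sqrt{\e_1\e_2}&\e_2-\e_1+i\theta\end{pmatrix},
\qquad\det U=\beta .
\end{equation}

Multiplication by $B_\gamma$ gives exact sequences
\begin{equation}\label{ext}
0\to V(\gamma')\to V(\gamma+\gamma')\to V(\gamma)\to0
\end{equation}
which commute with $g$ and are associative. Concatenation of words gives their orthogonal splittings.

If $\gamma$ and $\gamma'$ have no common letter, there is also a unique splitting which commutes with $g$. Its image is $B_{\gamma'}V(\gamma)$, and by uniqueness these splittings are associative. The two splittings are close if all the depths in $\gamma$ are much smaller than all those in $\gamma'$. Indeed, the inner products between the bases of $B_{\gamma'}V(\gamma)$ and $B_\gamma V(\gamma')$ are bounded by the integrals of $|k_i||k_j|$ over the circle, and these tend to $0$ with $\e_i/\e_j$.

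\subsection{Definition of $\zeta$}\label{zeta}
For $\bk\in\N[B]$ let $T_\bk=(\R/\Z)^{\supp\bk}$. Denote by $\cW$ the category of finitely supported families $(Z_\bk)$, where $Z_\bk$ is a super vector bundle on $T_\bk$. The projections $T_{\bk+\bk'}\to T_\bk\times T_{\bk'}$ define a tensor product on $\cW$. It is symmetric with the Koszul sign rule, and we call the symmetry the \emph{flip}.

A vector space with commuting automorphisms $g_c$, $c\in\supp\bk$, defines a flat bundle on $T_\bk$ with these holonomies. It is trivialised over the cube $[0,1]^{\supp\bk}$. Let $Z(\bk,z)$ be the flat line of degree $\bk$ and parity $p(\bk)$, with holonomies $z^{\bk_c}$.

Attach the line $Z(2b,z)$ to an inner letter and the line $Z(b^0,z)$ to an outer letter. The flip multiplied by $\rho$ is an exchange system on these lines. It is the identity for equal letters because of the parity relation in \eqref{orders}. Denote the resulting line bundle on $\cL$ by $N$.

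For $\gamma\in\cL$ let $V_b(\gamma)$ be the space which \ref{hardy} attaches to the outer letters of index $b$ in $\gamma$. We regard it as odd and of degree $b^1-b^0$, with holonomy $g$ on $\supp b^1$ and $g^{-1}$ on $\supp b^0$. Put
$$
\zeta(\gamma)=N(\gamma)\otimes\bigotimes_b\Lambda V_b(\gamma).
$$
All the degrees $\bk$ which occur here are in $\N[B]$. Since $\det g=\prod z_i$, the holonomies in degree $\bk$ are trivial outside $\supp\bk$. Thus $\zeta(\gamma)\in\cW$. If $\gamma,\gamma'$ have no common letter, the splittings which commute with $g$ give associative isomorphisms
\begin{equation}\label{mult}
\zeta(\gamma+\gamma')\cong\zeta(\gamma)\otimes\zeta(\gamma').
\end{equation}

We also need this construction in terms of words. Let $Z(\bk)$ be the super line underlying $Z(\bk,z)$. Attach $Z(b)$ to a Speh letter, $Z(2b)$ to an inner letter, and $Z(b^0)\oplus Z(b^1)=Z(b^0)\otimes\Lambda\C$ to an outer letter. Let $Z(\bw)$ be the tensor product over a word. Define $\mathsf R:Z(\ell_1\ell_2)\to Z(\ell_2\ell_1)$ as the flip, preceded by $\Lambda U$ if both letters are outer with the same index. Then the vector bundle on $\cL$ underlying $\zeta$ comes from the exchange system $\rho\,\mathsf R$.

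By \eqref{U}, \emph{the coefficients of $\mathsf R$ are, up to $o(1)$, those of Proposition \ref{corner}, with the flip in place of $R^0$.} The sign $(-1)^{e(b,b)}$ in the interchanging blocks comes from moving an odd generator past $Z(b^0)$.

\section{Neighbourhood of the representations of Arthur type}\label{sec:near}

\subsection{Some quotients of $A_r$}\label{quot}
The depth of a letter is the distance from $\frac12\Z$ of the real part of any exponent in its cuspidal support. So closed conditions on the depths define closed sets of central characters, and hence quotients of $A_r$. Let $A_r^\delta$ be the quotient on which all the depths are at most $\delta$.

We use the Stone--Weierstrass theorem in the following form (\cite[11.1]{Di}): a homomorphism into a liminal $C^*$-algebra is an isomorphism if composition with it is a bijection between the classes of irreducible representations. Together with (U1), it shows that $A_r^0$ is the algebra of endomorphisms of the bundle $E$ on the disjoint union of the spaces
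$$
X_\bk=\prod_b\Sym^{\bk_b}(S^1),\qquad\textstyle\sum_b\bk_b|b|=r .
$$

\begin{lemma}\label{retract}
For $0<\delta<\frac14$, the map $A_r^\delta\to A_r^0$ is an isomorphism in $K$-theory.
\end{lemma}

\begin{proof}
The irreducible representations of $A^\delta_r$ with at most $l$ complementary letters are the constituents of a compact continuous family of words, in which degenerate letters are allowed. So they form the spectrum of a quotient $A^{(l)}$.

Let $X^{(l)}$ be the space of unordered words with exactly $l$ complementary letters, all of depth in $(0,\delta]$. The kernel of $A^{(l)}\to A^{(l-1)}$ acts on the bundle of representations over $X^{(l)}$ by sections which vanish at infinity. By Stone--Weierstrass it is Morita equivalent to $C_0(X^{(l)})$. For $l>0$, dividing the depths by the largest of them shows that $X^{(l)}$ is the product of a locally compact space with $(0,\delta]$. Thus the kernel has zero $K$-theory.
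\end{proof}

For $0\leq i\leq n$ consider the disjoint open intervals
$$
\Delta_i=(\delta^{2(n-i)+2},\,\delta^{2(n-i)+1}).
$$
Let $C_i$ be the closed set of central characters with no depth in $\Delta_i$. These sets cover the central characters of $A_n$, because a word of weight $n$ has at most $n$ letters.

For $I=\{i_0<\dots<i_k\}$ let $A_I$ be the quotient of $A_n$ which corresponds to $\bigcap_{i\in I}C_i$. Let $Y_I\subseteq\cM$ be generated by the letters whose depth is above $\Delta_{i_0}$ and outside all $\Delta_i$, $i\in I$. The intervals divide $Y_I$ into $k+1$ factors, and the inclusions of the factors give a homotopy equivalence
\begin{equation}\label{Y}
Y_I\longrightarrow\cL^k\times\cM .
\end{equation}
By (U1) and Stone--Weierstrass, $(\pi,\gamma)\mapsto\pi\times E(\gamma)$ is a Morita equivalence
\begin{equation}\label{morita}
A_I\sim\bigoplus_{r}A_r^{\inf\Delta_{i_0}}\otimes C(Y_{I,n-r}),
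\end{equation}
where the second subscript of $Y_I$ is the weight. The last lemma and the Mayer--Vietoris sequence now show that $K_*(A_n)$ is finitely generated.

\subsection{Definition of $\Phi$}
We describe finitely generated projective modules by their fibres at representations. On $X_\bk\times T_\bk$ we have the Poincar\'e line bundle, whose holonomy in the direction $b$ is the product of the numbers $z$ of the letters with index $b$. Through the Morita equivalence given by $E$, it defines a projective module $\Phi_\bk$ over $A_r^0\otimes C(T_\bk)$. We give $\Phi_\bk$ the parity $p(\bk)$, and put $\Phi=(\Phi_\bk)$.

Thus, for a word $\bw$ in Speh letters, $\Phi(E(\bw))$ is the tensor product of the lines $Z(b,z)$. By our choice of the exchange system in \ref{exch}, the operators $R_{bc}$ act on these lines by the flip.

The algebra $A_r^0$ is the inductive limit of the $A_r^\delta$. So the projections which define the $\Phi_\bk$ lift to projections over $A_r^{\delta_0}\otimes C(T_\bk)$, for some $\delta_0>0$. We fix such lifts for all $r\leq n$, and restrict them to $\delta\leq\delta_0$.

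\begin{proposition}\label{fibre}
If $\delta$ is small enough, there are isomorphisms of graded projective modules
$$
\iota_i(\pi,\gamma):\Phi(\pi\times E(\gamma))\longrightarrow\Phi(\pi)\otimes\zeta(\gamma),\qquad0\leq i\leq n .
$$
Here the depths of $\pi$ are below $\Delta_i$, those of $\gamma\in\cL$ are above $\Delta_i$, and the total weight is at most $n$. If $i<j$, $\gamma$ lies between $\Delta_i$ and $\Delta_j$, and $\gamma'$ lies above $\Delta_j$, then under \eqref{mult}
\begin{equation}\label{cocycle}
(\iota_i(\pi,\gamma)\otimes1)\circ\iota_j(\pi\times E(\gamma),\gamma')=\iota_i(\pi,\gamma+\gamma').
\end{equation}
\end{proposition}

\begin{proof}
We first construct approximate isomorphisms, and then correct them. In degree $\bk$ we work over the cube $[0,1]^{\supp\bk}$.

\subsubsection{Approximate isomorphisms on words}
Let $\bw$ be a word of depth at most $\delta$, possibly with degenerate letters. The values at $E(\bw)$ and $E(\bw^0)$ of the projection which defines $\Phi$ differ by $o(1)$. So the orthogonal projection is an almost unitary isomorphism
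$$
\Theta_\bw:\Phi(E(\bw))\to\Phi(E(\bw^0))=Z(\bw),
$$
which is continuous in $\bw$. It commutes with the decomposition of a degenerate letter into Speh letters. Proposition \ref{corner} and the last paragraph of \ref{zeta} show that $\Theta$ carries $\check R$ to $\rho\,\mathsf R+o(1)$, for any exchange of two adjacent non-degenerate letters. For the interchanging blocks we use here that their coefficients are $o(1)$ unless the two angles are close, and that the trivialisation of $\Phi$ on words in Speh letters is continuous.

Let $\bw$ and $\bw'$ lie below and above $\Delta_i$ respectively. Put
$$
\iota^\circ(\bw,\bw')=(\Theta_\bw^{-1}\otimes1)\,\Theta_{\bw\bw'}:\Phi(E(\bw\bw'))\to\Phi(E(\bw))\otimes Z(\bw').
$$
Up to $o(1)$, this map commutes with the exchanges in $\bw$, with the exchanges in $\bw'$, and with the identifications of opposite faces of the cube. The last claim holds because the holonomies of $\zeta$ differ by $o(1)$ from the diagonal holonomies at depth zero. The maps $\iota^\circ$ satisfy \eqref{cocycle} exactly for the orthogonal splittings. The ratio of the endpoints of each $\Delta_j$ is $\delta$, so by \ref{hardy} they satisfy it up to $o(1)$ for \eqref{mult}.

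\subsubsection{Passage to homomorphisms of modules}
Fix a central character and a point of $T_\bk$. Only finitely many pairs of words and points of the cube lie over them. For each irreducible representation which occurs, choose one pair of non-degenerate words and one point of the cube. The algebra maps onto the product of the corresponding matrix algebras. So some homomorphism of modules agrees with $\iota^\circ$ at all the chosen places.

Any other pair of words decomposes orthogonally into non-degenerate ones, and each of these is related to a chosen pair by at most $n^2$ exchanges. Hence our homomorphism is within $o(1)$ of $\iota^\circ$ everywhere over the given point. By compactness of the space of words, the same holds over a neighbourhood. A central partition of unity now gives a homomorphism of modules $\iota'_i=\iota^\circ+o(1)$.

\subsubsection{Correction}
We define $\iota_j=\iota'_j+o(1)$ by induction on $j$, for all the weights at once. For $i<j$, equation \eqref{cocycle} prescribes $\iota_j$ over $C_i\cap C_j$. For $i<i'<j$ the two prescriptions agree over $C_i\cap C_{i'}\cap C_j$, by \eqref{cocycle} for $i,i'$ and the associativity of \eqref{mult}. So they define $\iota_j$ over the closed set $C_j\cap\bigcup_{i<j}C_i$, where it differs from $\iota'_j$ by $o(1)$.

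Lift this difference to a homomorphism of norm $o(1)$ over $C_j$, and add it to $\iota'_j$. The result is invertible for small $\delta$, since $\iota^\circ$ is almost unitary.
\end{proof}

\section{A bar construction}\label{sec:bar}

\subsection{The ring $\bP$}\label{ring}
For a $C^*$-algebra $A$ let $\bK(A)$ be the spectrum of $KU$-linear maps from the $K$-theory spectrum of $A$ to $KU_\Q$. Its homotopy groups are dual to $K_*(A)\otimes\Q$. We identify $KU_\Q$-modules with $\Z/2$-graded complexes over $\Q$, by setting the Bott element equal to $1$.

The rational periodic $K$-theory of $\cW$ is a commutative $KU_\Q$-algebra. Let $\bP$ be the direct factor on which the class of the odd trivial line is $1$. Its homotopy ring is $\bigoplus_\bk x^\bk K^*(T_\bk)_\Q$. Let $\sigma_b$ be the odd class given by the loop of flat lines on the $b$-th circle with holonomy $z\in S^1$, and put $dx_b=x_b\sigma_b$. Then the homotopy ring is the algebra of differential forms
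$$
\Omega(x)=\Q[x_b]\otimes\Lambda(dx_b).
$$
This algebra is free graded commutative. Hence $\bP$ is equivalent, as a commutative algebra graded by the weight, to $\Omega(x)$ with zero differential.

Regard $(V_b,g)$ as a vector bundle on a circle. By \eqref{ext}, $V_b(\gamma_1+\dots+\gamma_k)$ has a filtration with the graded pieces $V_b(\gamma_i)$, and the splittings of this filtration form an affine space. Adjoining such splittings to the simplices of the nerve of $\cL$ does not change its homotopy type in any degree. So $V_b$ is an $A_\infty$-map from $\cL$ to bundles with the direct sum, and $\zeta$ is an $A_\infty$-map from $\cL$ to $(\cW,\otimes)$. On the top exterior powers the choice of the splitting has no effect, so the condition that the part of degree $\bk$ lives on $T_\bk$ is respected. In this way $\bP$ becomes a right $\cL$-module.

\begin{proposition}\label{bar}
$\bK(A_n)$ is equivalent to the part of weight $n$ of the bar construction $\bP\wedge_{\cL_+}\cM_+$.
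\end{proposition}

\begin{proof}
By excision, $\bK(A_n)$ is the homotopy colimit of the $\bK(A_I)$ over the non-empty subsets $I\subseteq\{0,\dots,n\}$. By \eqref{morita}, tensoring with $\Phi_\bk$ is a functor from vector bundles on $Y_I$ to projective modules over $A_I\otimes C(T_\bk)$. These functors give a map
$$
\bK(A_I)\longrightarrow(\bP\wedge Y_{I+})_n .
$$
It is an equivalence. Indeed, by Lemma \ref{retract} and \eqref{morton} this reduces to the fact that the Poincar\'e bundle identifies the $K$-homology of a torus with the $K$-theory of the dual torus.

Removing an element of $I$ other than the least one corresponds to adding two adjacent factors of $Y_I$. By Proposition \ref{fibre}, removing the least element corresponds to the action of the first factor on $\bP$ through $\zeta$. Equation \eqref{cocycle} says that the isomorphisms of functors which express this are compatible with composition. So we have an equivalence of diagrams.

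The splittings used in \eqref{mult} are among those allowed in \ref{ring}. By \eqref{Y}, our diagram is therefore the pullback of the simplicial object $[k]\mapsto(\bP\wedge\cL^k_+\wedge\cM_+)_n$ along $I\mapsto[\,|I|-1]$. Its colimit is the $n$-skeleton of the realisation (\cite[Lemma 1.2.4.17]{Lu}). Non-zero elements of $\cL$ have positive weight, so this skeleton is the whole realisation.
\end{proof}

\subsection{The Koszul complex}\label{koszul}
By \eqref{morton}, the rational chain algebra of $\cL$ is equivalent to $\Omega(t)=\Q[t_j]\otimes\Lambda(dt_j)$, $j\in J$. Here $t_j$ is a point and $dt_j$ the circle of the $j$-th annulus. The chain algebra of $\cM$ is the quotient of $\Omega(t)$ by the elements $r_b=t_{b,+}-t_{b,-}$ and $dr_b$.

The map $\zeta$ gives an $A_\infty$-morphism $\psi=(\psi_k):\Omega(t)\to\Omega(x)$. For an odd element $\omega$ whose coefficients are formal variables, put
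$$
\psi_*(\omega)=\sum_{k\geq1}\psi_k(\omega,\dots,\omega).
$$
This is the usual map on Maurer--Cartan elements. Both algebras are commutative with zero differential. So all odd elements are Maurer--Cartan elements, the gauge action is trivial, and $\psi_*$ depends only on the homotopy class of $\psi$.

Since $\Omega(t)$ is free over $\Omega(r)$, the bar construction of Proposition \ref{bar} is the derived tensor product of $\Omega(x)$ and $\Q$ over $\Omega(r)$. The bar coalgebra of $\Omega(r)$ is quasi-isomorphic to its subcoalgebra of symmetric tensors in the generators. This subcoalgebra is $\Lambda(y_b)\otimes\Q[v_b]$, where $y_b$ and $v_b$ are the suspensions of $r_b$ and $dr_b$. Its dual is $\Lambda(d\eta_b)\otimes\Q[[\eta_b]]$. Consequently
\begin{equation}\label{twist}
\bK(A_n)\simeq\big(\cK_n,\ \psi_*(\omega_1)\big),\qquad
\omega_1=d\Big(\sum_{j\in J}\eta_jt_j\Big),\qquad\eta_{b,\pm}=\pm\eta_b .
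\end{equation}

\section{Computation of the differential}\label{sec:diff}

We have $\psi_1(t_j)=f_j$, where $f_{b,-}=x_b^2$ and $f_{b,+}=a_b^0+a_b^1$. Let $\bP'$ be obtained from $\bP$ by inverting all the $x_b$ and $f_j$. The homotopy ring of $\bP$ embeds in that of $\bP'$, so we can compute $\psi_*(\omega_1)$ there. Over $\bP'$ the map $\zeta$ extends to the group completion $\Gamma=(\Z\times S^1)^J$ of $\cL$, and $\psi$ extends to $\Omega(t^{\pm1})$.

\subsection{A formal property of $\psi_*$}
Let $\mathfrak a$ be an algebra of power series in even and odd variables over $\pi_*\bP'$, and let $\mathfrak m$ be the ideal generated by the variables. We extend $\psi$ to an $\mathfrak a$-linear morphism $\mathfrak a\,\hat\otimes\,\Omega(t^{\pm1})\to\mathfrak a$.

\begin{lemma}\label{tangent}
Let $\omega,\omega'$ be odd elements with coefficients in $\mathfrak m$. The derivative $P_\omega$ of $\psi_*$ at $\omega$ is a unital homomorphism of algebras. If $\omega'-\omega\in c+(\ker P_\omega)^2$ with $c\in\mathfrak m$, then $\psi_*(\omega')=\psi_*(\omega)+c$.
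\end{lemma}

\begin{proof}
$P_\omega$ is the linear term of the morphism $\psi$ twisted by $\omega$. The twisted differentials are commutators, so they vanish. Hence $P_\omega$ is multiplicative. The element $P_\omega(1)$ is an idempotent congruent to $1$, so it is $1$. Thus adding $c$ to $\omega$ adds $c$ to $\psi_*(\omega)$ and does not change $P_\omega$, and we may assume $c=0$.

Put $a=\omega'-\omega$ and $P_\tau=P_{\omega+\tau a}$. Let $w$ run over the generators $t_j,dt_j$. By the symmetry of the second derivative, $\partial_\tau P_\tau(w)$ is, up to sign, the value at $a$ of the derivative of $P$ in the direction $w$. That derivative is a derivation along $P_\tau$. Since $a\in(\ker P_0)^2$, the differences $P_\tau(w)-P_0(w)$ satisfy a homogeneous linear system of differential equations with zero initial values. So they vanish, and $\partial_\tau\psi_*(\omega+\tau a)=P_0(a)=0$.
\end{proof}

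We have $P_\omega(t_j)\equiv f_j$ modulo $\mathfrak m$. Therefore $\psi_*$ and the lemma extend by continuity to power series in the $t_j-f_j$.

\subsection{Logarithmic classes}
An $A_\infty$-map from $\Gamma$ to the units of $\bP'$ is a local system of invertible $\bP'$-modules on $B\Gamma=(S^1\times\C P^\infty)^J$. The rational cohomology of $B\Gamma$ is $\Lambda(d\lambda_j)\otimes\Q[[\lambda_j]]$, where $d\lambda_j\in H^1$ and $\lambda_j\in H^2$ are dual to $\Z$ and $S^1$.

The spectrum of units of $\bP'$ is a product of Eilenberg--MacLane spectra, because its positive homotopy groups are rational. So such a local system has a \emph{logarithmic class}. It is the sum of the terms $d\lambda_j\log f_j$, where the $f_j$ are the monodromies, and of a cohomology class with coefficients in the positive homotopy groups of $\bP'$. The logarithms of units are adjoined here as formal symbols. The logarithmic class is additive for tensor products.

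The completed chain algebra of $\Gamma$ is the cobar construction of $H_*(B\Gamma)$, with the universal twisting cochain
$$
\omega_0=d\Big(\sum_j\lambda_j\log t_j\Big).
$$
Apply this to $\zeta$ divided by the strict character $t_j\mapsto f_j$. We see that the logarithmic class of $\zeta$ is $\psi_*(\omega_0)$, where $\log t_j$ is expanded at $f_j$. Below we write $\lambda_b^\pm$ for $\lambda_{b,\pm}$.

\begin{proposition}\label{S}
There is a sign $\kappa$ such that $\psi_*(\omega_0)=dS$, where
\begin{multline*}
S=\sum_b\Big(\lambda_b^-\log x_b^2+\int_0^{\lambda_b^+}\log(a_b^0+a_b^1e^{\kappa v})\,dv\Big)
\\
+\frac\kappa2\sum_{b,c}\Big(e(b,c)\lambda_b^+\lambda_c^+
-o(b,c)\big(2\lambda_b^+\lambda_c^++4\lambda_b^+\lambda_c^-+4\lambda_b^-\lambda_c^-\big)\Big).
\end{multline*}
\end{proposition}

\begin{proof}
The bundle $N$ is the tensor product of even flat lines with the ordinary flip, and of a super line $N_0$ of degree zero whose exchange system is $\rho$ times the flip. By the definition of $dx_b$, the flat lines have the class $d\sum_b(\lambda_b^-\log x_b^2+\lambda_b^+\log a_b^0)$. It remains to treat $\Lambda V_b$ and $N_0$.

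\subsubsection{The class of $V$}
Fix $b$, and put $\lambda=\lambda_b^+$. The $A_\infty$-map $V$ takes values in the $K$-theory of a circle, whose odd generator we denote by $\sigma$. For reasons of degree, its class on $S^1\times\C P^\infty$ has the form
$$
f(\lambda)\,d\lambda+h(\lambda)\,\sigma,\qquad h(0)=0 .
$$
Since $\det g=\prod z_i$, we have $h'(0)=1$.

To find $f$ we may forget $g$. Move all the $z_i$ radially to $0$, keeping the phases in the $B_i$ fixed. Then $B_\gamma$ becomes $tz^l$, where $t=\prod(-|z_i|/z_i)$. The space $V(\gamma)$ becomes $\C^l$, and \eqref{ext} becomes the standard decomposition $\C^l\oplus\C^{l'}$, with the second summand multiplied by $t(\gamma)$. On classifying spaces this is the map induced by the functor $(l,\mathcal O)\mapsto\mathcal O^{\oplus l}$, where $\mathcal O$ is a line. Its class is the product of $d\lambda$ with the Chern character of the tautological line bundle or of its dual. Thus $f=e^{\kappa\lambda}$ with $\kappa=\pm1$.

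Now multiply all the $z_i$ by $w\in S^1$. This multiplies $g$ by $w$, compatibly with \eqref{ext}. Let $\nu$ generate $H^1$ of the circle of the $w$. On the one hand, the class of $V$ gets multiplied by the Chern character $1\pm\nu\sigma$ of the Poincar\'e bundle. On the other hand, the rotation acts on $\Z\times S^1$ by $(l,t)\mapsto(l,w^lt)$, so it replaces $\lambda$ by $\lambda\pm\nu\,d\lambda$. Comparing the two gives $h'=\pm f$. Hence $h=(e^{\kappa\lambda}-1)/\kappa$.

\subsubsection{The exterior algebra}
Put $s=a_b^1/a_b^0$. The functor $\Lambda$ is symmetric monoidal, so it gives a map of spectra from the connective $K$-theory of the circle to the units of $\bP'$. Rationally this map is determined by its effect on the homotopy groups. In terms of the Adams operations $\mathrm{Ad}^k$,
$$
\log\sum_ks^k\Lambda^k=\sum_{k\geq1}\frac{(-1)^{k-1}s^k}k\,\mathrm{Ad}^k .
$$
So the map multiplies the component of degree $2i$ of the Chern character by $(s\partial_s)^i\log(1+s)$. The class $\sigma$ pulls back to $ds/s$. Therefore the logarithmic class of $\Lambda V$ is
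$$
\log(1+se^{\kappa\lambda})\,d\lambda+\frac1\kappa\log\frac{1+se^{\kappa\lambda}}{1+s}\,\frac{ds}s
=d\int_0^\lambda\log(1+se^{\kappa v})\,dv .
$$

\subsubsection{The line $N_0$}
Consider any scalar exchange system which depends on the angles only through $\theta$. Let $n_{jj'}$ be its winding numbers in $\theta$, normalised so that $\beta$ has the winding number $1$. The matrix $(n_{jj'})$ is symmetric.

If this matrix is zero, then the square of the system is even, and equal to $\exp(i\chi)$ with a continuous function satisfying $\chi(\ell_2,\ell_1)=-\chi(\ell_1,\ell_2)$. Scaling $\chi$ deforms the square to the trivial system. Hence the logarithmic class is an additive function of the matrix.

For a subset of $J$, apply the construction of $V$ to all the letters in the corresponding annuli, forget $g$, and take the determinant. By \eqref{U}, all the winding numbers within this subset are $1$. By the formula for $f$, the class is $\kappa\lambda\,d\lambda$, where $\lambda$ is the sum of the corresponding $\lambda_j$. Such matrices span the symmetric matrices. So in general the class is $d\big(\frac\kappa2\sum n_{jj'}\lambda_j\lambda_{j'}\big)$.

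The function $\sinh\frac L2(a-i\theta)/\sinh\frac L2(a+i\theta)$ has the normalised winding number $\operatorname{sign}a$. Thus $\varphi(i\theta)$ and $\varphi(\frac12+i\theta)\varphi(-\frac12+i\theta)$ have the winding number $1$, and $\varphi(1+i\theta)\varphi(-1+i\theta)$ has the winding number $0$. For $\rho$ we get
$$
-4o(b,c),\qquad-2o(b,c),\qquad e(b,c)-2o(b,c),
$$
according as none, one or both of the letters are outer. This gives the last sum in $S$.
\end{proof}

\subsection{Legendre transform}
For a function of the same kind as $S$ put $T_j=\exp(\partial S/\partial\lambda_j)$. The equations
\begin{equation}\label{crit}
\lambda_j=\eta_jT_j(\lambda)
\end{equation}
have a unique solution in power series in $\eta$ without constant term. Together with $t=T$, it is the critical point in $(t,\lambda)$ of
$$
S+\sum_j(\eta_jt_j-\lambda_j\log t_j).
$$
Denote the critical value by $W_S$. It vanishes at $\eta=0$, and
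\begin{equation}\label{envelope}
\eta_b\frac{\partial W_S}{\partial\eta_b}=\lambda_b^++\lambda_b^-,\qquad
\frac{\partial W_S}{\partial x_c}=\frac{\partial S}{\partial x_c}.
\end{equation}

\begin{lemma}\label{legendre}
$\psi_*(\omega_1)=dW_S$.
\end{lemma}

\begin{proof}
Differentiate $\psi_*(\omega_0)=dS$ with respect to $d\lambda_j$ and $\lambda_j$. We get $P_{\omega_0}(t_j)=T_j$ and $P_{\omega_0}(dt_j)=dT_j$. Now substitute the solution of \eqref{crit} for $\lambda$, and its total differential for $d\lambda$. This is a change of the coefficient algebra $\mathfrak a$, so it commutes with $\psi_*$.

The function $H(t)=\sum_j(\eta_jt_j-\lambda_j\log t_j)$ has a critical point at $t=T$. Hence
$$
\omega_1-\omega_0=dH\in d(H(T))+(\ker P_{\omega_0})^2 .
$$
Lemma \ref{tangent} gives $\psi_*(\omega_1)=dS+d(H(T))=dW_S$.
\end{proof}

\subsection{A change of variables}
The integers $o(b,c)$ and $e(b,c)$ still occur in $S$. We now remove them.

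\begin{lemma}\label{moser}
There is an automorphism of $\Q[x][[\eta]]$ which carries $W_S$ to $W$, and which multiplies each variable by a series of weight zero congruent to $1$ modulo $(\eta)$. Here $\eta_b$ has the weight $-2|b|$.
\end{lemma}

\begin{proof}
Put $G(\lambda)=\int_0^\lambda\log\frac v{2\sinh(v/2)}\,dv$ and
$$
S_1=\sum_b\Big(\lambda_b^-\log x_b^2+\int_{-\lambda_b^+/2}^{\lambda_b^+/2}\log(a_b^0+a_b^1e^v)\,dv+G(\lambda_b^+)+G(\lambda_b^-)\Big).
$$

\subsubsection{The transform of $S_1$}
We drop the index $b$. For $S_1$, equations \eqref{crit} give
$$
2\sinh\tfrac{\lambda^-}2=-\eta x^2,\qquad
4\sinh^2\tfrac{\lambda^+}2=\eta^2\big((a^0)^2+(a^1)^2+2a^0a^1\cosh\tfrac{\lambda^+}2\big).
$$
By the identity $\sinh^2(A+B)=\sinh^2A+\sinh^2B+2\sinh A\sinh B\cosh(A+B)$, the solution is
$$
\lambda^-=-2\arcsinh\tfrac{\eta x^2}2,\qquad
\lambda^+=2\arcsinh\tfrac{\eta a^0}2+2\arcsinh\tfrac{\eta a^1}2 .
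$$
So \eqref{envelope} shows that $W_{S_1}=W$.

\subsubsection{A path from $S$ to $S_1$}
Put $\nu_c=-\frac\kappa2\sum_bo(b,c)\lambda_b^+$, and replace $x_c$ by $x_ce^{\nu_c}$ in $S$. By \eqref{orders}, this multiplies $a_b^I$ by
$$
\exp\Big(-\frac\kappa2\sum_ce(b,c)\lambda_c^+-\frac\kappa2I\lambda_b^+\Big).
$$
The integrals become the symmetric integrals of $S_1$, and the terms with $e(b,c)$ cancel. The remaining quadratic terms add up to
$$
-\kappa\sum_{b,c}o(b,c)(\lambda_b^++\lambda_b^-)(\lambda_c^++2\lambda_c^-).
$$
The series $G$ is odd and begins in degree three. Thus there are $h_b\in\Q[[\lambda]]$ without constant terms such that
$$
S_\tau=S(\lambda,xe^{\tau\nu})+\tau\sum_b(\lambda_b^++\lambda_b^-)h_b
$$
is equal to $S$ for $\tau=0$ and to $S_1$ for $\tau=1$.

\subsubsection{Absence of denominators}
We claim that the solution of \eqref{crit} for $S_\tau$ lies in $\Q[\tau,x][[\eta]]$. Let $\tilde a_b^I$ be $a_b^I$ evaluated at $xe^{\tau\nu}$. Introduce new unknowns $\xi_b$ by $\lambda_b^+=(\tilde a_b^0+\tilde a_b^1)\xi_b$. Then
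$$
Q_b:=\frac{\tilde a_b^0+\tilde a_b^1e^{\kappa\lambda_b^+}}{\tilde a_b^0+\tilde a_b^1}
=1+\tilde a_b^1\,\xi_b\,\frac{e^{\kappa\lambda_b^+}-1}{\lambda_b^+}.
$$
Each $x_c\,\partial S_\tau/\partial x_c$ is a linear combination of the $\lambda_j$ and the $\log Q_b$. So \eqref{crit} takes the form
$$
\lambda_b^-=-\eta_bx_b^2\,E_b^-,\qquad\xi_b=\eta_bQ_bE_b^+,
$$
where $E_b^\pm$ are power series over $\Q[\tau]$ in the $\lambda_j$ and the $\log Q_c$. Solving these equations by iteration proves the claim. By \eqref{envelope}, $W_{S_\tau}\in\Q[\tau,x][[\eta]]$ as well.

\subsubsection{The flow}
Differentiating the critical value in $\tau$ and using \eqref{envelope}, we get
$$
\frac{\partial W_{S_\tau}}{\partial\tau}
=\Big(\sum_c\nu_c\,x_c\frac\partial{\partial x_c}+\sum_bh_b\,\eta_b\frac\partial{\partial\eta_b}\Big)W_{S_\tau}.
$$
Here $\nu_c$ and $h_b$ are evaluated at the solution of \eqref{crit}. They have weight zero, and belong to the ideal $(\eta)$ of $\Q[\tau,x][[\eta]]$. The flow of this vector field therefore exists $\eta$-adically, and gives the required automorphism.
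\end{proof}

\subsection{Proof of Theorem \ref{main}}
Finite generation was proved in \ref{quot}. By \eqref{twist} and Lemma \ref{legendre}, the dual of $K_*(A_n)\otimes\Q$ is $H_*(\cK_n,dW_S)$.

Only finitely many variables occur in weight $n$. In these variables, consider the differential forms over $\Q[x][[\eta]][\eta_b^{-1}]$, modulo the sum of the submodules of forms which are regular in one of the $\eta_b$. This quotient is isomorphic to $\cK$ as a module over the regular forms, with $\bigwedge_bd\eta_b/\eta_b$ corresponding to $1$. The automorphism of Lemma \ref{moser} acts on it, preserves the weight and the parity, and carries $dW_S$ to $dW$. \qed

\subsection{Proof of Corollary \ref{all}}
The algebra $C^*(G)$ is the direct sum of its Bernstein components. By \cite{BK} and \cite{SS}, the component $\mathfrak s$ has a type. Its Hecke algebra is the tensor product of the Iwahori--Hecke algebras of groups $\GL(n_i,F_i)$, where the $F_i$ are finite extensions of $F$. By \cite[1.2]{BC}, the resulting equivalence of categories is a bijection on irreducible unitary representations, and the same holds for the Iwahori components of the $\GL(n_i,F_i)$.

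Hence the component of $C^*(G)$ is Morita equivalent to the tensor product of the algebras $A_{n_i}$ of the fields $F_i$. These algebras are of type I, so the K\"unneth formula and Theorem \ref{main} complete the proof. \qed

\section{Case of $\PGL(n)$, and examples}

\subsection{The adjoint group}
Let $\bar A_n$ be the Iwahori corner of $C^*(\PGL(n,F))$. For $k\geq1$ define $\cK^{(k)}$ in the same way as $\cK$, but keep $x_b,dx_b$ only if $k$ divides $|b|$, and $v_b,y_b,\eta_b$ only if $k$ divides $2|b|$. The other variables are set equal to zero in $W$.

\begin{theorem}\label{pgl}
Let $\chi$ run over the characters of $\Z/n$, and let $k(\chi)$ be the order of $\chi$. Then
\begin{align*}
\rank K_0(\bar A_n)+\rank K_1(\bar A_n)&=\frac12\sum_\chi\dim H_*(\cK_n^{(k(\chi))},dW),\\
\rank K_0(\bar A_n)-\rank K_1(\bar A_n)&=\sum_{b:\ |b|\text{ divides }n}|b|\ -\sum_{b:\ 2|b|\text{ divides }n}2|b| .
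\end{align*}
\end{theorem}

\begin{proof}
Let $\varpi$ be the central unitary given by the inverse of a uniformiser. On a word it acts by $\prod q^{ir\theta}$, where $r$ and $\theta$ are the weights and the angles of the letters. We have $\bar A_n=A_n/(\varpi-1)$. Twisting by unitary characters gives
$$
A_n[\varpi^{1/n}]\cong\bar A_n\otimes C(S^1).
$$
The group $\Z/n$ acts on $\bK(A_n[\varpi^{1/n}])\otimes\C$. For the first formula it is enough to show that the $\chi$-eigenspace is computed by $\cK_n^{(k)}$, where $k=k(\chi)$. This eigenspace can be formed with $\varpi^{1/k}$ in place of $\varpi^{1/n}$.

We follow the proof of Proposition \ref{bar}. Lemma \ref{retract} holds for the covers, because $\varpi$ does not depend on the depths. On a space of unordered words, the eigenspace is the $K$-homology with coefficients in a local system of rank one. Each component is homotopy equivalent to a torus. So it contributes zero unless the weights of all its letters are divisible by $k$. Call such letters admissible.

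On words in admissible letters, $\varpi$ has the multiplicative root $\prod q^{ir\theta/k}$, which depends only on the central character. Suppose that $\bk$ involves only admissible Speh letters. The central characters where $\Phi_\bk\neq0$ form a compact set, which shrinks to the corresponding set for $A_r^0$ as $\delta\to0$. For small $\delta$ the root therefore extends continuously to this set. The extensions are compatible with the products in Proposition \ref{fibre}, since two close $k$-th roots of one number coincide. We lift $\Phi_\bk$ to the sheet of the cover given by this root.

The bundle $\zeta(\gamma)$ has no component in such a degree $\bk$, unless all the letters of $\gamma$ are admissible. So the lifted modules identify the eigenspace with the bar construction in which $\cL$ and $\cM$ are generated by admissible letters, and in which the other $x_b,dx_b$ are set equal to zero in $\bP$. Its differential is the restriction of $dW_S$. The automorphism of Lemma \ref{moser} preserves all the coordinate hyperplanes, and the first formula follows.

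For the second formula, filter $\bar A_n$ by the number of complementary letters, as in Lemma \ref{retract}. The difference of the ranks is the sum of the compactly supported Euler characteristics of the strata. A stratum which involves two or more kinds of letters is a fibre bundle over a union of tori of positive dimension, and contributes $0$. The stratum of Speh letters of one index $b$ consists of $|b|$ closed simplices (\cite{Mo}). The stratum of $l$ complementary letters of one index $b$ consists of $2|b|$ copies of $\R\times\C^{l-1}$.
\end{proof}

\subsection{Low ranks}
For $n\leq5$ only the linear term of $\Psi$ acts, and only the indices $(1,1)$, $(2,1)$ and $(1,2)$ occur in $W$. The first two relations eliminate $x_{1,2}$ and $x_{2,2}$. The third becomes $x_{1,1}w=0$, where $w$ is a generator of weight $3$ which replaces $x_{1,3}$. In these weights the differential is injective on the terms which contain the remaining $y$ or $v$. Counting monomials gives the following ranks, which are the same for $K_0$ and $K_1$. The last row is from \cite{Pl}.
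$$
\begin{array}{l|ccccc}
n&1&2&3&4&5\\ \hline
A_n&1&2&5&9&17\\
\text{reduced quotient of }A_n&1&2&4&7&12
\end{array}
$$
For $n\geq3$, the circle of unitary characters is open and closed in the spectrum of $A_n$, by property (T). It contributes $1$ to each rank. So already for $n=4$ it does not account for the whole difference between the full and the reduced algebra.

The higher terms of $\Psi$ act non-trivially from $n=6$ on. We do not know the answer to the following

\begin{question}
Is there an $n$ for which the dimension of $H_*(\cK_n,dW)$ changes when $\Psi(y)$ is replaced by $y$?
\end{question}

\end{document}
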